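\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathrm{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\noindent{\sffamily\bfseries\Large Consensus screening: testing with the data that made the plan}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent\textsf{Abstract.}
Cross-screening, due to Zhao, Small and Rosenbaum, controls the family-wise error rate at $\alpha$ by carrying out each of two data-derived plans on half of the sample at level $\alpha/2$. We show, still assuming only that the units are independent, that neither halving is needed when many half samples agree. If $M$ random splits yield the same plan in all $2M$ halves, that plan may be carried out on the entire sample at level $\alpha-(1-\alpha)^2/(\alpha M)$, whatever the planning algorithm, the tests and the number of hypotheses. The largest permissible level is $\alpha-M^{-\gamma_*+o(1)}$ for an explicit constant $\gamma_*\approx3.80$. More generally, for any fixed $f<1$ and $\varepsilon>0$, one may plan with a fraction $f$ of the data, tolerate a bounded number of different plans, test with all of the data at level $\alpha-\varepsilon$, and revert to cross-screening at level $\alpha-\varepsilon$ when agreement is not found. The fraction $f$ cannot be allowed to tend to one. In a stylized sensitivity analysis with exponentially many outcomes, the method has the limiting power of an investigator who is told which outcome is affected, up to the threshold at which the effect becomes undetectable.

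\section{Introduction: planning and testing with the same data}

\subsection{What a split sample pays for its plan}

An observational study with many outcomes can gain power by letting the data choose the hypotheses, the tails and the test statistics. Cox (1975) and Heller et al.\ (2009) make such choices in a planning sample and test in the remainder. Zhao, Small and Rosenbaum (2018) let each half of the sample plan the analysis of the other. Their Proposition 1 says that if each half-sample analysis is done at level $\alpha/2$, then the union of the two sets of rejections strongly controls the family-wise error rate at $\alpha$. This holds in finite samples, for any way of planning, provided the units are independent. The price is the same whether the choice of plan was delicate or obvious: each test gets half of the units and half of $\alpha$.

Later work improves the use of the split. Roy et al.\ (2022) give the two parts to two teams. Bekerman et al.\ (2024, 2026) improve the screening rule and select combinations of outcomes. Yin and Small (2026) choose the planning fraction, and Gui et al.\ (2026) let the planning sample grow until a stopping time, obtaining power close to that of the best fixed split. In these methods, as in the multiple splits of Meinshausen et al.\ (2009), a test excludes the units that selected it. Methods that reuse those units need something further, such as a known distribution conditional on selection (Fithian et al.\ 2014), conditions on the joint distribution of the $P$-values (Zhao, Small and Su 2019), a description of the plausible selections (Zrnic and Fithian 2024), or noise added to the selection (Dwork et al.\ 2015; Zrnic and Jordan 2023).

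If one plan would be selected in nearly all repetitions of the study, then testing it on the full sample is nearly harmless; see, for instance, Stensrud (2026). That is an assumption about the unknown distribution. Here it is replaced by an observable event, agreement among overlapping subsamples of the one data set in hand. We call the resulting method consensus screening. It keeps the generality of cross-screening, apart from requiring the plan to be produced by an algorithm, and it tests with all of the units at a level arbitrarily close to $\alpha$.

\subsection{Outline: a simple rule; a general rule; limits and power}

Section 2 gives the simplest rule, which has explicit constants and an elementary proof (Theorem \ref{t1}). Section 3 proves an inequality for subsamples. Section 4 uses it to allow any planning fraction below one and several competing plans (Theorem \ref{t2}), and to revert to cross-screening without dividing $\alpha$ (Theorem \ref{t3}). Section 5 finds the exact exponent of the necessary correction (Theorem \ref{t4}), shows that the range of planning fractions cannot be enlarged, and compares power.

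\section{What is consensus screening?}

\subsection{The rule and its family-wise error rate}

The data are $X=(X_1,\ldots,X_I)$, with law $P$. The $X_i$ are independent, not necessarily identically distributed, and take values in standard Borel spaces. Dependence among the outcomes of one unit is unrestricted. In the sensitivity model of Rosenbaum (2002, \S4), the units are matched pairs and $P$ is conditional on covariates and potential outcomes. There are $K$ hypotheses $H_k$, and $\cT\subseteq\{1,\ldots,K\}$ indexes the true ones. Fix $0<\alpha<1$.

For $S\subseteq\{1,\ldots,I\}$, the \emph{record} $X_S$ is $X$ with the entries outside $S$ replaced by a blank, $*$. A \emph{planner} is any measurable function $\psi$ from records to a countable set $\cD$ of \emph{plans}. A plan $d$ specifies an analysis of the entire sample, for instance which outcomes to test, in which tails and with which statistics. That analysis rejects a set $\cR_d$ of hypotheses. It may use random numbers, independent of the data and of the random subsets drawn below. The analyses have \emph{level $t$} if each would be valid had it been chosen in advance:
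\begin{equation}\label{level}
\Pr(\cR_d\cap\cT\ne\emptyset)\le t\qquad\text{for each fixed }d\in\cD .
\end{equation}

\begin{description}
\item[Step 1:] Draw $M\ge1$ independent splits $(S_j,S_j^c)$, placing each unit by a fair coin.
\item[Step 2:] Compute the $2M$ plans $\psi(X_{S_j})$ and $\psi(X_{S_j^c})$.
\item[Step 3:] If all of them equal $d$, reject the hypotheses in $\cR_d$. Otherwise reject nothing.
\end{description}

\begin{theorem}\label{t1}
Under (\ref{level}), the probability $c$ that Steps 1--3 reject a true hypothesis satisfies
\[
Mc(c-t)\le(1-c)^2 .
\]
In particular, the family-wise error rate is strongly controlled at $\alpha$ if $t\le\alpha-(1-\alpha)^2/(\alpha M)$.
\end{theorem}

\begin{proof}
Let $X'$ be an independent copy of $X$. Write $X^S$ for the data set equal to $X'$ on $S$ and to $X$ off $S$, and put $S_0=\emptyset$. For $j=0,\ldots,M$, \emph{study $j$} applies Step 2 to each of the two data sets $X^{S_j}$ and $X^{S_j^c}$, using the $M$ splits given by the symmetric differences $S_j\triangle S_l$, $l\ne j$. These are independent uniform subsets. Given all of the $S_l$, the two data sets are independent with law $P$. So the $M+1$ studies have the same distribution, and study 0 applies the actual splits to $X$ and $X'$.

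Let $B_j$ be the event that the two data sets of study $j$ are both unanimous, but for different plans. Let $U_j$ be the event that neither is unanimous. For $l\ne j$, split either data set of study $l$ by $S_j\triangle S_l$. One half is a half of $X^{S_j}$, the other is a half of $X^{S_j^c}$, and both of these halves were used in study $j$. On $B_j$ they yield different plans, so $B_j\subseteq U_l$. Hence $B_1,\ldots,B_M$ are disjoint subsets of $U_0$, and
\begin{equation}\label{disj}
M\Pr(B_0)\le\Pr(U_0).
\end{equation}

Condition on $S_1,\ldots,S_M$. Let $a_d$ be the conditional probability that $X$ is unanimous for $d$ and $\cR_d\cap\cT\ne\emptyset$, and let $A=\sum_da_d$. Then $a_d\le t$ and $\E A=c$. As $X$ and $X'$ are independent, the conditional probability of $B_0$ is at least $\sum_{d\ne d'}a_da_{d'}\ge A^2-tA$, and that of $U_0$ is at most $(1-A)^2$. By (\ref{disj}), $\E\{MA(A-t)-(1-A)^2\}\le0$. The function in braces is convex, so Jensen's inequality gives the first claim. The second follows because $c-(1-c)^2/(Mc)$ is strictly increasing on $(0,1]$.
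\end{proof}

\subsection{Aspects of using the rule}

With $\alpha=0.05$, Theorem \ref{t1} permits $t=0.031$ for $M=1{,}000$ and $t=0.048$ for $M=10{,}000$. These are levels for the entire sample, and they do not involve $I$ or $K$. Cross-screening tests at $0.025$ in half samples.

To guard against disagreement, one may run Steps 1--3 with error rate $\alpha_1$, run cross-screening with error rate $\alpha-\alpha_1$, and report both sets of rejections. Theorem \ref{t3} shows that this division of $\alpha$ can in principle be avoided.

Zhao, Small and Rosenbaum recommend that the planner order the hypotheses. The $2M$ orderings need not agree throughout. Take their longest common initial segment, including tails and statistics, and test it in order at level $t$, stopping at the first acceptance. If a true hypothesis is rejected, then every ordering has the same first true hypothesis with the same test, and that test rejects. So Theorem \ref{t1} applies, through the planner that returns the first true hypothesis and its test. That planner depends on $\cT$, but it is needed only in the argument.

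\subsection{Consensus screening, stability and replicability}

Several ingredients have earlier forms. The symmetric differences in the proof recall the group argument behind Hartigan's (1969) theorem on typical values. Shah and Samworth (2013) use agreement of complementary halves to bound errors in variable selection. Thakurta and Smith (2013) release a selection with differential privacy when many small subsamples agree on it. Impagliazzo et al.\ (2022) and Bun et al.\ (2023) study algorithms whose output is nearly independent of their sample, which they obtain at a cost in sample size. In consensus screening the subsamples overlap heavily, each may contain most of the data, and no further data are required. The results do not certify that the planner is stable, which in general is hard (Kim and Barber 2021). They show that at most one plan has an appreciable chance of being unanimous.

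\section{Notation and an inequality for planning samples}

Fix $0<f<1$. To \emph{thin at rate $f$} is to retain each entry independently with probability $f$ and blank the others. A \emph{planning sample of fraction $f$}, written $Y$, is $X$ thinned at rate $f$. For another law $Q$ of $X$, not necessarily a product, $Q(Y\in C)$ is the probability that $Y\in C$ when $X\sim Q$, and $\KL(Q)$ is the relative entropy of $Q$ with respect to $P$. For $g\ge0$, $0\le s\le1$ and $0<\theta<1$, put
\[
\varphi(g)=g\log g-g+1,\qquad
\Psi_\theta(s)=(1-\theta)\left\{f\Big(\frac sf\Big)^{1/(1-\theta)}+(1-f)\Big(\frac{1-s}{1-f}\Big)^{1/(1-\theta)}-1\right\}.
\]
An expression $g\,h(w/g)$ is read as zero when $g=0$.

The first lemma says that laws close to $P$ cannot be separated too reliably by a planning sample. Its proof uses a coupling in the manner of Marton (1996). Bounds of a similar kind for two sets follow from reverse hypercontractivity (Mossel et al.\ 2013). The form below allows several sets and will yield an exact exponent.

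\begin{lemma}\label{l1}
Let $\theta_r\in(0,1)$ and $c_r\ge0$, $r=1,\ldots,j$. Suppose a measurable function $w$ of $g=(g_1,\ldots,g_j)\in[0,\infty)^j$ satisfies $0\le w\le\min_rg_r$ and
\begin{equation}\label{point}
g_r\Psi_{\theta_r}(w/g_r)\le\sum_{l=1}^jc_l\,\varphi(g_l)\qquad\text{for all }g\text{ and }r.
\end{equation}
If the measurable sets $C_1,\ldots,C_j$ cover all records, then for any laws $Q_r$ with $\KL(Q_r)<\infty$,
\[
\sum_rQ_r(Y\in C_r)^{\theta_r}\ge\exp\Big\{-\sum_rc_r\KL(Q_r)\Big\}.
\]
\end{lemma}

\begin{proof}
Use induction on $I$. For $I=0$, some $C_r$ contains the only record. For $I\ge1$, let $\mu$ be the law of $X_1$ under $P$, let $g_r(x)$ be its density under $Q_r$ with respect to $\mu$, and let $w(x)=w\{g_1(x),\ldots,g_j(x)\}$. Construct $(\zeta,\xi_1,\ldots,\xi_j)$ as follows. With probability $\int w\,d\mu$, draw $x$ with density proportional to $w$ and set $\zeta=\xi_1=\cdots=\xi_j=x$. Otherwise set $\zeta=*$ and draw each $\xi_r$ with density proportional to $g_r-w$.

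Then $\xi_r$ has density $g_r$. The law of $(\zeta,\xi_r)$ has a density $L_r$ with respect to the law of $(Y_1,X_1)$ under $Q_r$. It equals $(g_r-w)/\{(1-f)g_r\}$ if the first entry is blank and $w/(fg_r)$ otherwise. By (\ref{point}) and $1+z\le e^z$,
\[
\|L_r\|_{1/(1-\theta_r)}=\Big\{1+\frac1{1-\theta_r}\int g_r\Psi_{\theta_r}(w/g_r)\,d\mu\Big\}^{1-\theta_r}\le e^B,
\qquad B=\sum_lc_l\int\varphi(g_l)\,d\mu .
\]

Let $Q_r^x$ be the law of $(X_2,\ldots,X_I)$ under $Q_r$ given $X_1=x$, and let $k_r(x)$ be its relative entropy with respect to the law of those units under $P$. Let $a_r(y,x)$ be the probability under $Q_r^x$ that $(y,Y_2,\ldots,Y_I)\in C_r$. The sections of the $C_r$ at $\zeta$ cover the records of the last $I-1$ units, so by induction
\[
\sum_ra_r(\zeta,\xi_r)^{\theta_r}\ge\exp\Big\{-\sum_rc_rk_r(\xi_r)\Big\}.
\]
Take expectations. By H\"older's inequality, the left side has expectation at most $e^B\sum_rQ_r(Y\in C_r)^{\theta_r}$. By Jensen's inequality, the right side has expectation at least $\exp\{-\sum_rc_r\E k_r(\xi_r)\}$. The chain rule, $\KL(Q_r)=\int\varphi(g_r)\,d\mu+\E k_r(\xi_r)$, completes the induction.
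\end{proof}

Now thin $X$ independently $M$ times. For a set $C$ of records, let $\pi(x)=\Pr(Y\in C\mid X=x)$, so that all $M$ planning samples miss $C$ with probability $b(C)=\E\{1-\pi(X)\}^M$. If $b(C)>0$, let $Q_C$ have density $(1-\pi)^M/b(C)$ with respect to $P$. Since $\log(1-\pi)\le-\pi$,
\begin{equation}\label{tilt}
\KL(Q_C)+M\,Q_C(Y\in C)\le\log\{1/b(C)\},
\end{equation}
and both terms on the left are nonnegative.

\begin{lemma}\label{l2}
If $C_1,\ldots,C_j$ cover all records, then $\prod_rb(C_r)\le(j/M)^{(1-f)/8}$.
\end{lemma}

\begin{proof}
Take $\theta_r=1/2$ and $w=f\underline g$, where $\underline g=\min_lg_l$. Then
\[
g_r\Psi_{1/2}(w/g_r)=\frac{f\,(g_r-\underline g)^2}{2(1-f)g_r}
\le\frac{2f}{1-f}\big(\sqrt{g_r}-\sqrt{\underline g}\big)^2
\le\frac{4f}{1-f}\sum_l(\sqrt{g_l}-1)^2 .
\]
Also $\varphi(g)-(\sqrt g-1)^2=2\sqrt g\,\varphi(\sqrt g)\ge0$. So (\ref{point}) holds with every $c_r$ equal to $c=4f/(1-f)$. We may assume that $\beta=-\sum_r\log b(C_r)$ is finite. Lemma \ref{l1}, (\ref{tilt}) and the Cauchy--Schwarz inequality give
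\[
e^{-c\beta}\le\sum_rQ_{C_r}(Y\in C_r)^{1/2}\le(j\beta/M)^{1/2}.
\]
Hence $M/j\le\beta e^{2c\beta}\le e^{(2c+1)\beta}\le e^{8\beta/(1-f)}$.
\end{proof}

\section{Larger planning samples and plans that disagree}

\subsection{A short list contains a nonrandom plan}

Fix an integer $m\ge1$. Draw $M$ planning samples of fraction $f$, and let $\cL$ be the set of plans they yield. The \emph{list rule} rejects $\bigcap_{d\in\cL}\cR_d$ if $|\cL|\le m$, and rejects nothing otherwise. The level is not divided among the plans.

\begin{theorem}\label{t2}
There is a nonrandom plan $d^*$, which may depend on $P$, $\psi$, $f$, $m$ and $M$, such that
\begin{equation}\label{list}
\Pr(|\cL|\le m,\ d^*\notin\cL)\le4m^2M^{-(1-f)/(8m+16)} .
\end{equation}
Under (\ref{level}), the family-wise error rate of the list rule is at most $t$ plus the right side of (\ref{list}).
\end{theorem}

The proof borrows a maximal kernel and a random coloring from work on sunflowers; see Alweiss et al.\ (2021).

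\begin{proof}
Let $G=\{|\cL|\le m\}$ and $\delta=\inf_d\Pr(G,\ d\notin\cL)$. It suffices to show that $\delta$ is strictly below the bound, so assume $\delta>0$. Let $\Lambda$ be a largest set of plans with
$\Pr(G,\ \Lambda\subseteq\cL)\ge\delta(2m)^{-|\Lambda|}$.
The empty set qualifies, and $\ell=|\Lambda|\le m$. Write $G'=G\cap\{\Lambda\subseteq\cL\}$. By maximality, $\Pr(d\in\cL\mid G')<1/(2m)$ for each $d\notin\Lambda$. So two independent lists, each drawn from the law of $\cL$ given $G'$, intersect exactly in $\Lambda$ with probability at least $1/2$.

Color the plans outside $\Lambda$ red or blue by fair coins. With probability at least $4^{\ell-m}/2$, the first list has no blue plan and the second has no red plan. Hence some fixed coloring has
\[
\Pr(\cL\text{ has no blue plan})\,\Pr(\cL\text{ has no red plan})\ge\tfrac12\Pr(G')^2\,4^{\ell-m}\ge\tfrac12\delta^2(2m)^{-2m}.
\]
Divide the records into $\ell+2$ sets: those yielding a blue plan, those yielding a red plan, and those yielding each $d\in\Lambda$. Each of the last $\ell$ sets is missed with probability at least $\delta$. By Lemma \ref{l2},
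\[
\tfrac12\delta^{m+2}(2m)^{-2m}\le(m+2)^{1/8}M^{-(1-f)/8}.
\]
Since $2(m+2)^{1/8}<(2m)^4$, this gives the required bound on $\delta$. Finally, a false rejection implies either $\cR_{d^*}\cap\cT\ne\emptyset$ or the event in (\ref{list}).
\end{proof}

\subsection{Reverting to cross-screening without dividing $\alpha$}

Adjoin a symbol $0$ to the plans, and let $\cR_0$ be the set rejected by cross-screening with error rate $t$, using its own random split. Any other procedure with family-wise error rate $t$ would serve. One cannot simply use $\cR_0$ whenever agreement fails, because the failure may be associated with the errors of $\cR_0$. The remedy is to make the decision to revert nearly independent of the data. As in Impagliazzo et al.\ (2022), this is done by choosing a threshold at random. Here the threshold governs how hard we search for agreement.

\begin{theorem}\label{t3}
Let $f,\varepsilon\in(0,1)$ and $m\ge1$. There are an integer $N$ and a randomized rule, both depending only on $(f,m,\varepsilon)$, with the following properties. The rule applies the planner to at most $N$ records, each distributed as a planning sample of fraction $f$. It returns a set $\widehat\cL$, which is either $\{0\}$ or a nonempty set of at most $m$ of the plans obtained, and it rejects $\bigcap_{d\in\widehat\cL}\cR_d$. For every $I$, $K$, $P$ and planner:
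\begin{enumerate}
\item[(i)] If all analyses have level $t=\alpha-\varepsilon$, the family-wise error rate is at most $\alpha$.
\item[(ii)] If at most $m$ different plans are obtained, then $\widehat\cL\ne\{0\}$, so the tests use the entire sample.
\item[(iii)] If $m=1$, the probability of rejecting any given $H_k$ is at least $\Pr(k\in\cR_0)-\varepsilon-N\pi_k$. Here $\pi_k$ is the largest value of $\Pr\{\psi(Y)=d\}$ over plans with $\Pr(k\in\cR_d)<\Pr(k\in\cR_0)$, or zero if there are none.
\end{enumerate}
\end{theorem}

Take $m=1$. By (ii), a planner that yields one plan with probability tending to one obtains the limiting power of that plan, fixed in advance, on the entire sample at level $\alpha-\varepsilon$. By (iii), the rule can be appreciably worse than cross-screening at that level only if the planner gives appreciable probability to some single plan that is worse than cross-screening even on the entire sample.

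\begin{proof}
Put $\eta=\varepsilon/4$ and $J=\lceil2/\varepsilon\rceil$. Fix $1>f_1>\cdots>f_J>f$, and let $\tau=\min_{j<l}(1-f_l/f_j)/8$. A \emph{trial at stage $j$} draws a planning sample $Z$ of fraction $f_j$, thins $Z$ independently $N_j$ times at rate $f/f_j$, and applies the planner to the results. The trial \emph{succeeds} if at most $m$ different plans appear. The rule picks one stage $j$ uniformly at random and runs $M_j$ trials at that stage, independently given $X$. It returns the list from the first success, or $\{0\}$ if there is none. Thus (ii) holds, and $N=\max_jM_jN_j$.

The constants are chosen as follows. Start from $M_1=1$, and successively choose integers $n_j\ge2$ and $M_{j+1}\ge M_j$ with
\[
(2M_j/\eta)(2/n_j)^\tau\le\eta/4,\qquad M_{j+1}\ge4n_j\log(2/\eta).
\]
Then choose $N_J,\ldots,N_1$, in that order, so that
\begin{equation}\label{Nj}
2n_jN_l(m+1)/N_j\le\eta/(2M_j)\qquad\text{for all }l>j,
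\end{equation}
and so that the bound (\ref{list}), with $f/f_j$ and $N_j$ in place of $f$ and $M$, is at most $\eta/M_j$. The entries of $Z$ are independent, so Theorem \ref{t2} applies with $Z$ as the data. It gives a nonrandom plan $d_j$ that, with probability at least $1-\eta$, belongs to the list of every successful trial at stage $j$.

Let $q_j$ be the probability that at least one of the $M_j$ trials at stage $j$ succeeds. We claim that
\begin{equation}\label{zeroone}
q_j\ge\eta\quad\text{implies}\quad q_l\ge1-\eta\ \text{ for all }l>j .
\end{equation}
Let $C_2$ be the set of records $y$ for which $N_l$ independent thinnings of $y$ at rate $f/f_l$ yield at most $m$ plans with probability at least $1/2$. Let $C_1$ be its complement. Run one trial at stage $j$, with sample $Z$ and list $\cL$. Separately, thin $Z$ at rate $f_l/f_j$ to get $Y^1,\ldots,Y^{n_j}$, and let $b_r$ be the probability that all of these miss $C_r$. By Lemma \ref{l2}, $b_1b_2\le(2/n_j)^\tau$.

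Consider the event that the trial succeeds and one further thinning of $Z$ at rate $f/f_j$ yields a plan outside $\cL$. Its probability is at most $(m+1)/(N_j+1)$. Indeed, the $N_j+1$ plans are exchangeable, and on this event the last is one of at most $m+1$ that occur exactly once. A thinning of $Y^1$ at rate $f/f_l$ is such a further thinning. If the trial succeeds and $Y^1\in C_1$, then $N_l$ thinnings of $Y^1$ yield a plan outside $\cL$ with conditional probability at least $1/2$. Therefore
\[
\Pr(\text{the trial succeeds},\ Y^1\in C_1)\le2N_l(m+1)/N_j .
\]
The trial succeeds with probability at least $q_j/M_j\ge\eta/M_j$. So (\ref{Nj}) gives $b_1\ge\eta/(2M_j)$, and hence $b_2\le\eta/4$.

Let $\pi(X)=\Pr(Y^1\in C_2\mid X)$. By Jensen's inequality,
\[
b_2\ge\E\{1-\pi(X)\}^{n_j}\ge\tfrac12\Pr\{\pi(X)\le1/(2n_j)\}.
\]
Given $X$, the record $Y^1$ is a planning sample of fraction $f_l$, so a trial at stage $l$ succeeds with conditional probability at least $\pi(X)/2$. Thus $1-q_l\le2b_2+\exp\{-M_l/(4n_j)\}\le\eta$, which proves (\ref{zeroone}).

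When stage $j$ is picked, define $D=0$ if $q_j<\eta$ and $D=d_j$ otherwise. Given the stage, $D\notin\widehat\cL$ has probability at most $\eta$ if $q_j<\eta$, and at most $2\eta$ if $q_j\ge1-\eta$. By (\ref{zeroone}), at most one stage is of neither kind. So $\Pr(D\notin\widehat\cL)\le2\eta+1/J\le\varepsilon$. Because $D$ depends only on the stage, $\Pr(\cR_D\cap\cT\ne\emptyset)\le t$, and (i) follows.

For (iii), call $d$ inferior if $\Pr(k\in\cR_d)<\Pr(k\in\cR_0)$, and condition on the stage. If $D$ is not inferior, the rule rejects $H_k$ with probability at least $\Pr(k\in\cR_0)-\Pr(D\notin\widehat\cL)$. If $D$ is inferior, then $\Pr(D\in\widehat\cL)\le N\pi_k$, so that $\Pr(k\in\cR_0)-\Pr(D\notin\widehat\cL)-N\pi_k\le0$. Averaging over the stage gives (iii).
\end{proof}

\section{Evaluation of consensus screening}

\subsection{Where the method is not helpful}

Steps 1--3 reject nothing when the choice of plan is close, as it may often be in a small study, and then cross-screening is preferable. The planner must be fixed before the data are seen, so informal planning by two separate teams is not covered. The constants in Theorems \ref{t2} and \ref{t3} are far too large for routine use. Those theorems establish what is possible, while Theorem \ref{t1} is the one to compute with. None of these rules is claimed to reject, in every data set, all that cross-screening rejects at level $\alpha$.

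\subsection{The exact exponent of the correction}

Let $t_M$ be the supremum of the levels $t$ for which Steps 1--3 have family-wise error rate at most $\alpha$, for all $I$, $K$, $P$, planners and analyses satisfying (\ref{level}). Define
\[
\Delta(s)=s\log(2s)+(1-s)\log(2-2s),\qquad
\gamma_*=\min_{q\ge5/2}\frac{\varphi(q)}{q\,\Delta(1/q)} .
\]
The ratio is positive and continuous and tends to infinity with $q$. The choice $q=9$ shows that $\gamma_*<4$. Numerically, $\gamma_*\approx3.80$.

\begin{theorem}\label{t4}
As $M\to\infty$, $\ \alpha-t_M=M^{-\gamma_*+o(1)}$.
\end{theorem}

Sufficiency rests on a sharper choice of $w$ in Lemma \ref{l1}.

\begin{lemma}\label{l3}
Let $f=1/2$, $j=2$ and $\lambda>1$. There are $\theta>0$, $c_1<\infty$ and $w$ satisfying the hypotheses of Lemma \ref{l1} with $\theta_1=\theta$, $\theta_2=\gamma_*\theta$ and $c_2=\lambda\theta$.
\end{lemma}

\begin{proof}
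Let $\omega(q)$ equal $q/2$ on $[0,1]$, $(2q+1)/6$ on $[1,5/2]$, and $1$ on $[5/2,\infty)$. Then $\omega\le\min(1,q)$, and we claim that
\begin{equation}\label{omega}
\max\{\Delta(\omega),\ \gamma_*q\Delta(\omega/q)\}\le\varphi(q).
\end{equation}
For $q\le1$, the second term is zero. The first is $\{\varphi(q)+\varphi(2-q)\}/2$, which is at most $\varphi(q)$ because $\varphi''$ is decreasing. For $1\le q\le5/2$, use $\Delta(s)\le(2s-1)^2\log2$ and $\gamma_*<4$: both terms are at most $(4/9)(q-1)^2\log2\le(q-1)^2/3$. This suffices because $\varphi(q)/(q-1)^2$ is decreasing and exceeds $1/3$ at $5/2$. For $q\ge5/2$, the first term is $\log2<\varphi(5/2)$, and the second is handled by the definition of $\gamma_*$.

Write $(x,y)$ for $(g_1,g_2)$. Put $w=x\,\omega(y/x)$, with $w=0$ if $x=0$, and
\[
F(x,y)=\max\{x\Delta(w/x),\ \gamma_*y\Delta(w/y)\}.
\]
Then $F\le3(x+y)$, and for $x>0$, (\ref{omega}) gives
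\begin{equation}\label{Fb}
F\le x\varphi(y/x)=\varphi(y)-(y-1)\log x+(x-1-\log x).
\end{equation}
We deduce that $F\le A\varphi(x)+\sqrt\lambda\,\varphi(y)$ for some constant $A\ge1$. Outside a large square $[0,R]^2$, we have $3(x+y)\le\varphi(x)+\varphi(y)$. Inside it, if $|x-1|\ge1/2$, then $F$ is bounded and $\varphi(x)$ is bounded away from zero. On the rest of the square, $(y-1)^2$ is at most a constant times $\varphi(y)$, while $(\log x)^2$ and $x-1-\log x$ are at most a constant times $\varphi(x)$. There, apply $|(y-1)\log x|\le\eta(y-1)^2+(\log x)^2/(4\eta)$ in (\ref{Fb}), with $\eta$ small.

Finally, let $p=1/(1-\theta)$. Comparing second derivatives gives $z^p-1-p(z-1)\le p(p-1)2^{p-1}\varphi(z)$ on $[0,2]$. Averaging over $z=2s$ and $z=2-2s$ gives $\Psi_\theta(s)\le(p-1)2^{p-1}\Delta(s)$. This is at most $\sqrt\lambda\,\theta\Delta(s)$ for all sufficiently small $\theta$. So for small $\theta$ both left sides in (\ref{point}) are at most $\sqrt\lambda\,\theta F$, and we may take $c_1=\sqrt\lambda\,\theta A$.
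\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
\emph{Sufficiency.} Fix $0<\gamma<\gamma_*$, put $t=\alpha-M^{-\gamma}$, and suppose that the error rate exceeds $\alpha$ in some problem. We derive a contradiction once $M$ exceeds a bound depending only on $\alpha$ and $\gamma$.

Take $d^*$ from Theorem \ref{t2}, with $m=1$, $f=1/2$ and the planning samples $X_{S_1},\ldots,X_{S_M}$. Write the error rate as $a+b$, where $a$ comes from unanimity for $d^*$ and $b$ from unanimity for other plans. As $a\le t$, we have $b>M^{-\gamma}$. For large $M$, (\ref{list}) gives $b\le\alpha/2$, so $a>\alpha/2$. Let $C_2$ be the set of records yielding $d^*$, and $C_1$ its complement.

Given $X=x$, let $v(x)$ be the probability that $\cR_{d^*}\cap\cT\ne\emptyset$, and let $u(x)$ be the probability that both halves of one split yield $d^*$. Then $a=\E(vu^M)$. Let $Q_1$ have density $vu^M/a$, so $\KL(Q_1)\le\log(2/\alpha)$. Since $Mu^M(1-u)\le1-u^M$ and $t-a<b$,
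\[
Q_1(Y\in C_1)\le\frac{\E\{vu^M(1-u)\}}a\le\frac{t-a}{Ma}\le\frac{2b}{\alpha M}.
\]
Let $Q_2=Q_{C_2}$. As $b(C_2)\ge b$, (\ref{tilt}) gives $\KL(Q_2)\le\log(1/b)$ and $Q_2(Y\in C_2)\le\gamma(\log M)/M$. Choose $\lambda>1$ with $\gamma\lambda<\gamma_*$ and $\gamma(\lambda-1)<1$. By Lemmas \ref{l1} and \ref{l3},
\[
\Big(\frac{2b}{\alpha M}\Big)^\theta+\Big(\frac{\gamma\log M}M\Big)^{\gamma_*\theta}\ge(\alpha/2)^{c_1}b^{\lambda\theta}.
\]
Divide by $b^{\lambda\theta}$ and use $b>M^{-\gamma}$. Both terms on the left tend to zero, while the right side is a positive constant. This is the contradiction.

\emph{Necessity.} Let $\alpha/2\le t\le\alpha$, let $q$ attain $\gamma_*$, and put $n=\lceil\log(4M)/\{q\Delta(1/q)\}\rceil$. Take $I=n^3$ units, each marked independently with probability $(n-n^{2/3})/I$, and let $V$ be the number marked. The planner yields plan 2 if it sees more than $n$ marked units, and plan 1 otherwise. Both plans test true hypotheses.

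Since $\Pr(V\le n)\to1$, plan 1 can be a randomized test of size exactly $t$ that rejects only when $V\le n$. In that event plan 1 is unanimous. Plan 2 rejects when $V=\lceil qn\rceil$. By Stirling's formula, this has probability $e^{-n\varphi(q)+o(n)}=M^{-\gamma_*+o(1)}$, which is less than $t$ for large $M$. Given this value of $V$, Chernoff's bound shows that a half has at most $n$ marked units with probability at most $e^{-nq\Delta(1/q)}\le1/(4M)$. So plan 2 is then unanimous with probability at least $1/2$, and the error rate is at least $t+M^{-\gamma_*+o(1)}$.
\end{proof}

For fixed $f$, the order $1/m$ of the exponent in Theorem \ref{t2} is also necessary. Take $m\ge2$ blocks of $n$ units, each unit marked by a fair coin. The planner names the first block in which it sees a mark, or block 1 if it sees none. Let $B_r$ be the event that block $r$ has no marks and every other block has at least $n/2$. These events are disjoint, with a common probability $b$ between $2^{-n-m}$ and $2^{-n}$. Plan $r$ rejects a true $H_1$ on $\bigcup_{l\ne r}B_l$, and also on a randomized event common to all plans, disjoint from every $B_l$, of probability $t-(m-1)b$. On $B_r$, plan $r$ is absent from the list if every planning sample contains a mark. So the list rule has error rate at least $t+b/2$ once $M(1-f)^{(m-1)n/2}\le1/2$. The least such $n$ gives $b/2\ge M^{-C/m}$ for large $M$, where $C$ depends only on $f$.

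\subsection{The planning fraction cannot tend to one}

In the remainder of the paper, $X_i=(X_{i1},\ldots,X_{iK})\in\{-1,1\}^K$ contains the signs of the treated-minus-control differences in pair $i$. Hypothesis $H_k$ says that treatment has no effect on outcome $k$. If $H_k$ holds and the bias in treatment assignment is at most $\Gamma$, then $\Pr(X_{ik}=1)$ lies between $1-\kappa$ and $\kappa=\Gamma/(1+\Gamma)$. Plan $k$ is the one-sided sign test of $H_k$, which refers the number of positive signs to the binomial distribution with success probability $\kappa$. The planner names the outcome with the largest total in its sample, breaking ties toward the larger index.

Theorem \ref{t3} nearly reproduces the full-sample test whenever the planner is consistent on a fixed fraction $f<1$. No valid procedure of any kind has that property for fractions tending to one.

\begin{proposition}\label{p1}
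Let $\Gamma=1$, $0<t<1$, $\alpha<\beta<1$, and $f_I\to1$ with $f_I<1$. Fix $K$ with $1-(1-t)^K>\alpha/\beta$. For any sequence of procedures with family-wise error rate at most $\alpha$, there are, for large $I$, laws with independent units and outcomes $k_I$ such that a planning sample of fraction $f_I$ yields $k_I$ with probability tending to one, the level-$t$ sign test rejects $H_{k_I}$ with probability one, and the procedure rejects anything with probability less than $\beta$.
\end{proposition}

\begin{proof}
Consider the data sets in which the largest total is significant at level $t$ and exceeds every other total by at least $(1-f_I)^{1/4}\sqrt I$. With independent fair signs, their probability tends to $1-(1-t)^K$ by the central limit theorem. So for large $I$, the procedure rejects with probability less than $\beta$ at one of them. Take the point mass at that data set, which is a product law. In a planning sample, the leader's margin over any competitor has mean at least $f_I(1-f_I)^{1/4}\sqrt I$ and variance at most $4(1-f_I)I$. Chebyshev's inequality finishes the proof.
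\end{proof}

\subsection{Limiting power in a stylized sensitivity analysis}

Suppose now that all signs are independent, that $\Pr(X_{i1}=1)=p$ with $1/2<p<1$, and that the other outcomes are unaffected, with fair signs. This supposition is used only to compute power. The design sensitivity is $p/(1-p)$, and the full-sample test has nontrivial limiting power when $\Gamma$ approaches that value at rate $I^{-1/2}$. Accordingly, let
\[
\kappa=p-h\sqrt{p(1-p)/I},\quad h>0,\qquad\frac{\log K}{I\Delta(p)}\to\rho .
\]
Power means the probability of rejecting $H_1$. Write $\Phi$ for the standard Normal distribution function and $z_\alpha=\Phi^{-1}(1-\alpha)$.

A \emph{pilot method} reads pairs until a stopping time, assigns levels $\alpha_k$ with $\sum_k\alpha_k\le\alpha$ in a way that treats the outcomes symmetrically, and applies sign tests at these levels to the unread pairs. This includes symmetric screening followed by a Bonferroni correction, with a fixed split or with an adaptive split as in Gui et al.\ (2026).

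\begin{proposition}\label{p2}
As $I\to\infty$:
\begin{enumerate}
\item[(a)] If $\rho<f<1$, the list rule with $m=1$, $M=I$ and $t=\alpha-4I^{-(1-f)/24}$ has limiting power $\Phi(h-z_\alpha)$.
\item[(b)] No procedure with family-wise error rate at most $\alpha$ under biases of at most $\Gamma$ has greater limiting power. If $\rho>1$, any such procedure that treats the outcomes symmetrically has power at most $\alpha+o(1)$.
\item[(c)] If $\rho<1$, every pilot method has power at most $\Phi(h\sqrt{1-\rho}-z_\alpha)+o(1)$.
\item[(d)] Cross-screening with the same planner has limiting power $1-\Phi(z_{\alpha/2}-h/\sqrt2)^2$ if $\rho<1/2$, and zero if $\rho>1/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Choose $f'<f$ and $1/2<p'<p$ with $f'\Delta(p')>\rho\Delta(p)$. Except with exponentially small probability, a planning sample has at least $f'I$ pairs, and its proportion of positive signs for outcome 1 exceeds $p'$. Given that many pairs, the chance that another outcome exceeds $p'$ is at most $Ke^{-f'I\Delta(p')}$, which is also exponentially small. So all $M=I$ samples yield plan 1 with probability tending to one. The central limit theorem gives the power, since $t\to\alpha$.

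(b) The law with $p$ replaced by $\kappa$ can arise with no treatment effect and bias $\Gamma$. Let the within-pair differences in responses be independent fair signs, and treat the subject with the larger first response with probability $\kappa$. The Neyman--Pearson lemma for this law against the alternative gives the first claim.

For the second, let $P_0$ make all signs fair, and let $L_k$ be the likelihood ratio to $P_0$ of the law $P_k$ that has the effect on outcome $k$. Choose $\eta>0$ with $\Delta(p)+\eta<\rho\Delta(p)$, and replace $L_k$ by zero when it exceeds $e^{I\{\Delta(p)+\eta\}}$. By the law of large numbers under $P_k$, the truncated ratios have $P_0$-mean tending to one. They are independent under $P_0$, so their average has variance at most $e^{I\{\Delta(p)+\eta\}}/K\to0$. Hence $K^{-1}\sum_kL_k\to1$ in $L^1(P_0)$. The probability of any rejection, averaged over the $P_k$, is therefore at most $\alpha+o(1)$.

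(c) By (b), we may assume $\rho>0$. Fix $0<\zeta<\rho$, and let $E$ be the event that at most $\zeta I$ pairs are read. Then $\alpha_1\mathbf1_E$ is determined by the first $\lfloor\zeta I\rfloor$ pairs and any auxiliary random numbers, and its $P_0$-mean is at most $\alpha/K$. Truncating the likelihood ratio of those pairs shows that its $P_1$-mean is at most $o(1)+e^{I\{\zeta\Delta(p)+\eta\}}/K$, which tends to zero for small $\eta$. By the Cauchy--Schwarz inequality, a sign test at level $\alpha_1$ on at most $I$ unread pairs has power at most
\[
\sqrt{\alpha_1}\,\Big\{1+\frac{(p-\kappa)^2}{\kappa(1-\kappa)}\Big\}^{I/2}=O(\sqrt{\alpha_1}).
\]
So $E$ contributes $o(1)$ to the power. Off $E$, at most $(1-\zeta)I$ pairs remain, and the conditional power is at most $\Phi(h\sqrt{1-\zeta}-z_\alpha)+o(1)$. Let $\zeta$ increase to $\rho$.

(d) If $\rho<1/2$, both halves select outcome 1 with probability tending to one, as in (a). The two half-sample tests of $H_1$ are independent, each with limiting power $\Phi(h/\sqrt2-z_{\alpha/2})$. If $\rho>1/2$, apply the argument for $E$ to each half, with $1/2<\zeta<\rho$. It applies because a half selects outcome 1 with $P_0$-probability at most $1/K$.
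\end{proof}

Table \ref{tab} evaluates these limits. Consensus screening attains the upper bound for every $\rho<1$, with a suitable $f$, while its error control holds under arbitrary dependence among the outcomes. Even when the choice of outcome is easy, 80\% power at $\alpha=0.05$ requires $h=2.96$ for cross-screening and $h=2.49$ for consensus screening. Since $h$ scales as $\sqrt I$, cross-screening needs about 42\% more pairs in this limit.

\begin{table}[ht]
\centering
\caption{Limiting power from Proposition \ref{p2}, with $\alpha=0.05$ and $h=3$.}\label{tab}
\begin{tabular}{c|ccc|c}
\hline
$\rho$ & Cross-screening & Bound for pilot methods & Consensus screening & Bound for all methods\\
\hline
0.25 & 0.81 & 0.83 & 0.91 & 0.91\\
0.75 & 0.00 & 0.44 & 0.91 & 0.91\\
\hline
\end{tabular}
\end{table}

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{12pt}\setlength{\itemindent}{-12pt}\setlength{\itemsep}{0pt}}
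\item Alweiss, R., Lovett, S., Wu, K. and Zhang, J. (2021), ``Improved bounds for the sunflower lemma,'' \textit{Annals of Mathematics}, 194, 795--815.
\item Bekerman, W., Dalal, A., del Ninno, C. and Small, D. S. (2024), ``Planning for gold: Hypothesis screening with split samples for valid powerful testing in matched observational studies,'' arXiv:2406.00866.
\item Bekerman, W., Mehta, A., Hasson, R. E., Robinson, L. E., Small, D. S. and Fogarty, C. B. (2026), ``Powerful multivariate sensitivity analysis via sample splitting in an observational study of the effects of poverty on cardiovascular disease risk factors,'' arXiv:2606.04416.
\item Bun, M., Gaboardi, M., Hopkins, M., Impagliazzo, R., Lei, R., Pitassi, T., Sivakumar, S. and Sorrell, J. (2023), ``Stability is stable: Connections between replicability, privacy, and adaptive generalization,'' arXiv:2303.12921.
\item Cox, D. R. (1975), ``A note on data-splitting for the evaluation of significance levels,'' \textit{Biometrika}, 62, 441--444.
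\item Dwork, C., Feldman, V., Hardt, M., Pitassi, T., Reingold, O. and Roth, A. (2015), ``Preserving statistical validity in adaptive data analysis,'' \textit{Proceedings of the 47th ACM Symposium on Theory of Computing}, 117--126.
\item Fithian, W., Sun, D. and Taylor, J. (2014), ``Optimal inference after model selection,'' arXiv:1410.2597.
\item Gui, Y., Engelman, M., Herd, P., Sicinski, K., Small, D. S. and Ren, Z. (2026), ``Adaptive sample splitting for large-scale testing of composite hypotheses,'' arXiv:2612.44988.
\item Hartigan, J. A. (1969), ``Using subsample values as typical values,'' \textit{Journal of the American Statistical Association}, 64, 1303--1317.
\item Heller, R., Rosenbaum, P. R. and Small, D. S. (2009), ``Split samples and design sensitivity in observational studies,'' \textit{Journal of the American Statistical Association}, 104, 1090--1101.
\item Impagliazzo, R., Lei, R., Pitassi, T. and Sorrell, J. (2022), ``Reproducibility in learning,'' arXiv:2201.08430.
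\item Kim, B. and Barber, R. F. (2021), ``Black-box tests for algorithmic stability,'' arXiv:2111.15546.
\item Marton, K. (1996), ``A measure concentration inequality for contracting Markov chains,'' \textit{Geometric and Functional Analysis}, 6, 556--571.
\item Meinshausen, N., Meier, L. and B\"uhlmann, P. (2009), ``$p$-values for high-dimensional regression,'' \textit{Journal of the American Statistical Association}, 104, 1671--1681.
\item Mossel, E., Oleszkiewicz, K. and Sen, A. (2013), ``On reverse hypercontractivity,'' \textit{Geometric and Functional Analysis}, 23, 1062--1097.
\item Rosenbaum, P. R. (2002), \textit{Observational Studies} (2nd edition), New York: Springer.
\item Roy, S., Bogomolov, M., Heller, R., Claridge, A. M., Beeson, T. and Small, D. S. (2022), ``Protocol for an observational study on the effects of giving births from unintended pregnancies on later life physical and mental health,'' arXiv:2210.05169.
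\item Shah, R. D. and Samworth, R. J. (2013), ``Variable selection with error control: another look at stability selection,'' \textit{Journal of the Royal Statistical Society}, B, 75, 55--80.
\item Stensrud, M. J. (2026), ``Sample splitting for valid statistical inference in target trial emulations,'' arXiv:2604.26471.
\item Thakurta, A. G. and Smith, A. (2013), ``Differentially private feature selection via stability arguments, and the robustness of the lasso,'' \textit{Proceedings of the 26th Conference on Learning Theory}, 819--850.
\item Yin, Q. and Small, D. S. (2026), ``Optimal sample splitting for observational studies,'' arXiv:2601.22782.
\item Zhao, Q., Small, D. S. and Rosenbaum, P. R. (2018), ``Cross-screening in observational studies that test many hypotheses,'' \textit{Journal of the American Statistical Association}, 113, 1070--1084; arXiv:1703.02078.
\item Zhao, Q., Small, D. S. and Su, W. (2019), ``Multiple testing when many $p$-values are uniformly conservative, with application to testing qualitative interaction in educational interventions,'' \textit{Journal of the American Statistical Association}, 114, 1291--1304.
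\item Zrnic, T. and Fithian, W. (2024), ``Locally simultaneous inference,'' \textit{Annals of Statistics}, 52, 1227--1253.
\item Zrnic, T. and Jordan, M. I. (2023), ``Post-selection inference via algorithmic stability,'' \textit{Annals of Statistics}, 51, 1666--1691.
\end{list}

\end{document}
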